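\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defini}[theorem]{Definition}
\newtheorem{classical}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\labelenumi}{\roman{enumi})}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\Fn}{F_{\mathrm{norm}}}
\newcommand{\Fh}{F_{\mathrm{harm}}}
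\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\begin{document}

\title[The two Fatou sets]{The two Fatou sets of an endomorphism of non-Archimedean projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez V\'azquez conjectured that the iterates of an endomorphism of Berkovich projective space are normal exactly where its Green function is strongly pluriharmonic, as happens over $\C$. We disprove this in every dimension $N\ge2$, over every base field whose residue field is not algebraic over a finite field. In our examples the normality locus contains a whole projective line.

We then compute both loci for endomorphisms with good and generic reduction in residue characteristic zero. For these maps, normality fails at one point only. Finally, we prove the conjecture for endomorphisms whose invariant hypersurfaces have no common point.
\end{abstract}

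\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The study of a holomorphic endomorphism of projective space begins with the partition of that space into a Fatou set and a Julia set. Accounts of the theory can be found in \cite{Sibony,DS}. If $f$ has degree $d\ge2$ and $F$ is a homogeneous lift of $f$, the Green function of $f$ is
\begin{equation}\label{eq green}
G=\lim_{n\to\infty}d^{-n}\log\|F^n\|.
\end{equation}
Pluripotential theory enters the subject through the following result of Forn\ae ss--Sibony \cite{FS} and Ueda \cite{Ueda}; see also \cite{HP}.

\begin{classical}\label{thm complex}
Let $f$ be an endomorphism of $\PP^N(\C)$ of degree at least $2$. For any point $x$, the two properties below are equivalent:
\begin{enumerate}
\item The iterates of $f$ form a normal family near $x$.
\item The function $G$ is pluriharmonic above a neighbourhood of $x$.
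\end{enumerate}
\end{classical}

It is by means of ii) that Fatou components are shown to be Stein and Kobayashi hyperbolic.

\bigskip

From now on, $k$ is an algebraically closed field, complete for a non-trivial non-Archimedean absolute value, and $\tk$ is its residue field. We let endomorphisms act on the Berkovich space $\PP^{N,\an}$, see \cite{Berk}. Both properties in Theorem \ref{thm complex} then have a counterpart.

Favre, Kiwi and Trucco \cite{FKT} call a family of analytic maps normal if, locally, each of its sequences has a subsequence converging pointwise to a continuous map. The locus where the iterates of $f$ are normal is the \emph{normal Fatou set} $\Fn(f)$. The Green function was constructed by Kawaguchi and Silverman \cite{KS}, who related it to equicontinuity on $\PP^N(k)$. The locus above which it is strongly pluriharmonic, in the sense of Chambert-Loir \cite{CL}, is the \emph{harmonic Fatou set} $\Fh(f)$.

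These two sets were introduced by Rodr\'iguez V\'azquez \cite{RV}. She deduced from her Montel theorem that
\begin{equation}\label{eq inclusion}
\Fh(f)\subseteq\Fn(f),
\end{equation}
and she proved that every analytic map from $\A^{1,\an}\setminus\{0\}$ to $\Fh(f)$ is constant. For $N=1$, equality holds in \eqref{eq inclusion} by \cite[Theorem 5.4]{FKT}. The general case was left as a conjecture.

\begin{conj}[\cite{RV}]\label{conj}
Every endomorphism $f$ of $\PP^{N,\an}$ of degree at least $2$ satisfies $\Fn(f)=\Fh(f)$.
\end{conj}

We show that it fails in all dimensions greater than one.

\begin{thmx}\label{THM LINE}
Assume that $\tk$ is not algebraic over a finite field, and let $N\ge2$. There exist an endomorphism $f$ of $\PP^{N,\an}$ of degree $64$ and an open set $U$ containing a projective line such that:
\begin{enumerate}
\item The iterates $f^n$ converge pointwise on $U$ to a constant map.
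\item The set $U$ is not contained in $\Fh(f)$.
\end{enumerate}
In particular, $\Fn(f)\neq\Fh(f)$.
\end{thmx}

A component of $\Fn(f)$ may therefore contain a complete rational curve, in which case it is neither Stein nor hyperbolic.

The work in the proof takes place over the residue field. We construct a birational map of the plane and a line such that the orbit of \emph{every} point of the line is well defined and meets each curve only finitely many times. The map is a product of two Geiser involutions. Its orbits are controlled by a convexity inequality for heights, of the kind that Silverman used for K3 surfaces and H\'enon maps \cite{SilK3,SilHenon}. Heights were applied to the dynamical Mordell--Lang problem for birational maps of the plane by Xie \cite{Xie}.

\medskip

One may ask whether such examples are exceptional. Our second result shows that they are not, and that the two Fatou sets can be very far apart. Let $\red:\PP^{N,\an}\to\PP^N_{\tk}$ be the reduction map and let $\zeta$ be the Gauss point. When $\tk$ has characteristic zero, we call an endomorphism of $\PP^N_{\tk}$ \emph{generic} if, once one of its coefficients is scaled to $1$, all the others are algebraically independent over $\Q$. For $\tk=\C$, this excludes only a countable union of hypersurfaces in the parameter space.

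\begin{thmx}\label{THM GENERIC}
Assume that $\tk$ has characteristic zero. Let $f$ be an endomorphism of $\PP^{N,\an}$ of degree $d\ge2$ with good reduction, where $N\ge2$. If the reduction of $f$ is generic, then
$$
\Fn(f)=\PP^{N,\an}\setminus\{\zeta\},\qquad
\Fh(f)=\{x:\red(x)\text{ is a closed point}\}.
$$
\end{thmx}

For these maps $\Fn(f)$ contains every hypersurface, whereas $\Fh(f)$ is a disjoint union of open polydisks. The algebraic input is Fakhruddin's study of generic endomorphisms \cite{Fak}. The analytic difficulty is to prove that the limits of the iterates are continuous, including along the boundary of preperiodic residue classes. We use the Skolem--Mahler--Lech theorem to express these limits as suprema over orbits.

\medskip

Our last result gives a sufficient condition for the conjecture to hold. A hypersurface $H\subset\PP^N_k$, possibly reducible, is called \emph{invariant} if $f(H)\subseteq H$.

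\begin{thmx}\label{THM POSITIVE}
Let $f$ be an endomorphism of $\PP^{N,\an}$ of degree at least $2$, and let $x\in\Fn(f)\setminus\Fh(f)$. Then every cluster point of the sequence $f^n(x)$ lies on every invariant hypersurface.

In particular, if the invariant hypersurfaces have empty intersection, then $\Fn(f)=\Fh(f)$.
\end{thmx}

No assumption on $\tk$ is needed here. The theorem applies to products of polynomials and to symmetric powers of rational functions, and so it contains the one-dimensional case.

When $\tk$ is algebraic over a finite field, as for $k=\C_p$, every orbit of a closed point in the reduction is finite and our counterexamples have no analogue. We do not know whether $\Fn(f)=\Fh(f)$ always holds over these fields.

\bigskip

Notation and preliminary lemmas are collected in \S\ref{section prelim}. The birational map is constructed in \S\ref{section geiser}, and Theorem \ref{THM LINE} is deduced in \S\ref{section thm a}. In \S\ref{section local} we study the iterates near an indifferent fixed point. Theorems \ref{THM GENERIC} and \ref{THM POSITIVE} occupy \S\ref{section thm b} and \S\ref{section thm c}.

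\section{Berkovich projective spaces}\label{section prelim}

This section sets up the reduction map and the two Fatou sets. Background on analytic spaces is in \cite{Berk}. We write $k^\circ$ for the valuation ring of $k$, and a tilde denotes reduction. ``Almost all'' means all but finitely many.

\subsection{Topology and reduction}

A point $x\in\PP^{N,\an}$ has homogeneous coordinates $X=(X_0,\dots,X_N)$ in its complete residue field $\HH(x)$. Set $\|X\|=\max_i|X_i|$. To a form $A$ of degree $e$ over $k$ we attach the function
$$
\alpha_A(x)=\frac{|A(X)|}{\|X\|^{e}}.
$$
We say that $A$ is \emph{primitive} if the largest absolute value of its coefficients is $1$. In that case $\alpha_A\le1$, and $\alpha_A(x)<1$ if and only if $\tilde A$ vanishes at $\red(x)$.

The space $\PP^{N,\an}$ is compact and Hausdorff. Its topology is the coarsest one for which the functions $\alpha_A$, with $A$ primitive, are continuous. Thus a sequence of points converges as soon as each of these functions converges along it.

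The Gauss point $\zeta$ is defined by $\alpha_A(\zeta)=1$ for all primitive $A$. It is the only point that reduces to the generic point of $\PP^N_{\tk}$. Each of its neighbourhoods contains $\red^{-1}(W)$ for some non-empty Zariski open set $W$.

The \emph{tube} of a Zariski closed set $Z\subseteq\PP^N_{\tk}$ is $\tube{Z}=\red^{-1}(Z)$. It is defined by finitely many inequalities $\alpha_A<1$, and hence it is open. The tube of a closed point is isomorphic to the open unit polydisk $\D^N$.

\begin{lemma}\label{lemma closure}
Let $x\in\PP^{N,\an}$ and let $c$ be a closed point in the Zariski closure of $\red(x)$. Then every neighbourhood of $x$ meets $\tube{c}$.
\end{lemma}

\begin{proof}
We may assume that $c=[1:0:\dots:0]$, and we use the coordinates $z_i=X_i/X_0$. Since $|k^\times|$ is dense, a given neighbourhood of $x$ contains a neighbourhood defined by finitely many conditions $|g|<1$ or $|g|>1$, with $g\in k[z]$.

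Let $Z$ be the closure of $\red(x)$. Its function field embeds in the residue field of $\HH(x)$. Choose a valuation ring of the latter field that dominates $\mathcal O_{Z,c}$. Its inverse image in $\HH(x)^\circ$ defines a valuation on $\HH(x)$, possibly of higher rank, that extends the valuation of $k$. For this valuation, the point $(z_i(x))$ satisfies the conditions above together with $|z_i|<1$ for all $i$.

The theory of algebraically closed non-trivially valued fields is model complete \cite{Robinson}. A finite system of such inequalities that is solvable in a valued extension of $k$ is therefore solvable in $k$. This gives the required point.
\end{proof}

\subsection{The two Fatou sets}

Let $f$ be an endomorphism of degree $d\ge2$ with lift $F=(F_0,\dots,F_N)$, and let $\rho:\A^{N+1,\an}\setminus\{0\}\to\PP^{N,\an}$ be the projection. Formula \eqref{eq green} defines a continuous function $G$ on $\A^{N+1,\an}\setminus\{0\}$. A change of lift adds a constant to $G$.

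A real function on an analytic space is \emph{strongly pluriharmonic} if it is locally a uniform limit of functions $b\log|h|$, with $b$ real and $h$ analytic and invertible. This property is stable under pull-back by analytic maps.

\begin{defini}[\cite{RV}]
A point belongs to $\Fn(f)$ if it has a neighbourhood on which every sequence of iterates of $f$ has a subsequence converging pointwise to a continuous map. It belongs to $\Fh(f)$ if it has an open neighbourhood $V$ such that $G$ is strongly pluriharmonic on $\rho^{-1}(V)$.
\end{defini}

We record the simplest obstruction to harmonicity. Let $\eta_{a,r}\in\A^{1,\an}$ be the point given by the closed ball of centre $a$ and radius $r$.

\begin{lemma}\label{lemma logplus}
The function $\log\max\{1,|w|\}$ is not strongly pluriharmonic on any neighbourhood of $\eta_{0,1}$ in $\A^{1,\an}$.
\end{lemma}

\begin{proof}
Any neighbourhood of $\eta_{0,1}$ contains an affinoid domain
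$$
W=\{|w|\le R,\ |w-a_i|\ge R^{-1}\text{ for }1\le i\le m\},
$$
where $R>1$ lies in $|k^\times|$ and the $a_i\in k^\circ$ have distinct reductions. An invertible function on $W$ has the form $h=c\,(1+g)\prod_i(w-a_i)^{n_i}$ with $c\in k^\times$, $n_i\in\Z$ and $\sup_W|g|<1$, see \cite[Chapter 2]{FvdP}. It follows that $u=b\log|h|$ satisfies
$$
u(\eta_{0,R})+\sum_{i=1}^m u(\eta_{a_i,1/R})=(m+1)\,u(\eta_{0,1}).
$$
This identity passes to limits. For $\log\max\{1,|w|\}$, the left-hand side is $\log R$ and the right-hand side is $0$.
\end{proof}

\subsection{Generic orbits}

The following notion is the link between the dynamics of $f$ and that of its reduction.

\begin{defini}
Let $\Phi$ be an $(N+1)$-tuple of forms of degree $d$ over $\tk$, possibly with common zeros. A point $c\in\PP^N(\tk)$ has a \emph{generic orbit} under $\Phi$ if $\Phi^n(c)\ne0$ for all $n$ and if, for every non-zero form $B$, we have $B(\Phi^n(c))\neq0$ for almost all $n$.
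\end{defini}

\begin{lemma}\label{lemma generic}
Suppose that the lift $F$ has coefficients in $k^\circ$. Let $x\in\PP^{N,\an}$, and assume that the Zariski closure of $\red(x)$ contains a closed point $c$ with a generic orbit under $\tilde F$. Then $G=\log\|\cdot\|$ on $\rho^{-1}(x)$. Moreover, for every primitive form $A$ we have $\alpha_A(f^n(x))=1$ for almost all $n$. In particular, $f^n(x)\to\zeta$.
\end{lemma}

\begin{proof}
A form that does not vanish at $c$ does not vanish at $\red(x)$. We apply this first to a component of $\tilde F^n$, and obtain $\|F^n(X)\|=\|X\|^{d^n}$ for all $n$. This gives the first assertion. We then apply it to $\tilde A\circ\tilde F^n$, which gives the second.
\end{proof}

\section{Products of Geiser involutions}\label{section geiser}

Throughout this section, $\tk$ is not algebraic over a finite field. Our goal is the following statement.

\begin{prop}\label{prop birational}
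There exist a triple $\Phi$ of forms of degree $64$ over $\tk$ and a line $\Lambda\subset\PP^2_{\tk}$ such that every point of $\Lambda(\tk)$ has a generic orbit under $\Phi$.
\end{prop}

The field $\tk$ contains a subfield $K$ isomorphic to $\Q$ or to $\mathbb F_p(t)$. Let $\bar K\subseteq\tk$ be its algebraic closure. We work over $\bar K$ until the last step of the proof.

\subsection{The Geiser involution}

Let $P\subset\PP^2(\bar K)$ be a set of seven points in general position, which means that no three are on a line and no six on a conic. Let $\pi:S\to\PP^2$ be the blow-up of $P$. Denote by $L$ the pull-back of a line and by $E_P$ the sum of the exceptional curves.

The surface $S$ is a del Pezzo surface of degree two. Its anticanonical class $3L-E_P$ defines a finite morphism $\psi:S\to\PP^2$ of degree $2$, in any characteristic \cite{Demazure}. This morphism is separable, since a purely inseparable cover of $\PP^2$ has Picard number one. Let $\iota$ be the covering involution. From $L+\iota^*L=\psi^*\psi_*L=3(3L-E_P)$ we get
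\begin{equation}\label{eq geiser}
\iota^*L=8L-3E_P.
\end{equation}
The \emph{Geiser involution} of $P$ is the birational map $\sigma_P=\pi\circ\iota\circ\pi^{-1}$. It has the following properties.
\begin{itemize}
\item[(G1)] It is given by a triple $\Phi_P$ of forms of degree $8$ whose set of common zeros is exactly $P$.
\item[(G2)] If $x\notin P$ and $\sigma_P(x)\notin P$, then $\sigma_P(\sigma_P(x))=x$.
\item[(G3)] Its restriction to a line is neither constant nor the identity.
\end{itemize}
The first two follow from \eqref{eq geiser} and the definition. For the third, note that the strict transform of a line through $r\le2$ points of $P$ has intersection number $8-3r\ge2$ with $\iota^*L$.

\begin{defini}
A pair $(P,Q)$ of sets of seven points is \emph{admissible} if $P$ and $Q$ are disjoint, each of them is in general position, and $P\cup Q$ lies on a smooth quartic.
\end{defini}

The admissible pairs contain a non-empty Zariski open subset $\mathcal U$ of $(\PP^2)^{14}$. Indeed, fourteen points imposing independent conditions on quartics lie on a unique quartic, which depends algebraically on them. Such points can be chosen on any given smooth quartic, and smoothness is an open condition. The other requirements are also open and non-empty.

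\subsection{A height inequality}

Let $h$ denote the logarithmic Weil height over $\bar K$. We use the following standard facts, see \cite[Chapters 3 and 4]{Lang}.

Up to bounded functions, the height $h_D$ attached to a divisor class $D$ on a projective variety is additive in $D$ and compatible with pull-backs. It is bounded below if $D$ is ample, and bounded below outside the support of $D$ if $D$ is effective. On a smooth projective curve, $h_{D'}/h_D$ tends to $\deg D'/\deg D$ when $\deg D>0$ and $h_D\to\infty$. Finally, by Northcott's theorem, only finitely many points of $\PP^2$ of bounded height are defined over a given finite extension of $K$.

\begin{lemma}\label{lemma height}
If $(P,Q)$ is admissible, then there is a constant $C\ge0$ such that
$$
h(\sigma_P(x))+h(\sigma_Q(x))\ge3h(x)-C
$$
for every $x\in\PP^2(\bar K)\setminus(P\cup Q)$.
\end{lemma}

\begin{proof}
Blow up the fourteen points and set $E=E_P+E_Q$. Both involutions become morphisms to $\PP^2$. By \eqref{eq geiser}, the function $h\circ\sigma_P+h\circ\sigma_Q-3h$ is a height for the class $13L-3E$.

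The strict transform $R$ of the quartic is irreducible, of class $4L-E$, and $R^2=2$. It is therefore nef. The class $L-\epsilon E$ is ample for a small rational number $\epsilon>0$. In the decomposition
$$
13L-3E=(3R+L-\epsilon E)+\epsilon E
$$
the first term is ample and the second is effective. The height is thus bounded below outside $E$.
\end{proof}

\subsection{Choice of the base points}

The involution $\sigma_P$ contracts curves onto the points of $P$, and any line meets these curves. We must therefore control the orbits of the base points themselves.

\begin{lemma}\label{lemma config}
There is an admissible pair $(P,Q)$ with the following property. If we apply $\sigma_Q,\sigma_P,\sigma_Q,\dots$ successively to a point of $P$, or $\sigma_P,\sigma_Q,\sigma_P,\dots$ to a point of $Q$, then none of the resulting images lies in $P\cup Q$.
\end{lemma}

\begin{proof}
Pick $(P,Q)\in\mathcal U$. We shall shrink $Q$ towards a point by a homothety.

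Choose $o\notin P$ such that $o'=\sigma_P(o)$ is not in $P\cup\{o\}$. For $a\in P\cup\{o'\}$, let $\ell_a$ be the line through $o$ and $a$. We claim that there is a line $M$, disjoint from $Q\cup\{o\}$, such that the points $b_a=\ell_a\cap M$ satisfy
\begin{equation}\label{eq M}
\sigma_Q(b_a)\notin M\cup Q\qquad\text{for all }a\in P\cup\{o'\}.
\end{equation}
For fixed $a$, the conditions $M\ne\ell_a$, $b_a\notin Q$ and $\sigma_Q(b_a)\notin M\cup Q$ define a Zariski open set of lines. By (G3) there is $b\in\ell_a\setminus Q$ with $\sigma_Q(b)\notin Q\cup\{b\}$, and a general line through $b$ belongs to this open set. A finite intersection of non-empty open sets of lines is non-empty, and the claim follows.

Take coordinates in which $o=[0:0:1]$ and $M=\{X_2=0\}$, so that $o$ is the origin of $\A^2=\PP^2\setminus M$. For $\tau\in\bar K^\times$, let $g_\tau$ be the homothety of $\A^2$ of ratio $\tau$, and set $Q_\tau=g_\tau(Q)$. Then
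$$
\sigma_{Q_\tau}=g_\tau\circ\sigma_Q\circ g_\tau^{-1},\qquad g_\tau^{-1}[X_0:X_1:X_2]=[X_0:X_1:\tau X_2].
$$
The pair $(P,Q_\tau)$ lies in $\mathcal U$ for $\tau=1$, and hence for almost all $\tau$.

Fix a non-trivial absolute value on $\bar K$, and give $\PP^2(\bar K)$ the associated topology. For $a\in P\cup\{o'\}$, the map $(\tau,x)\mapsto[X_0:X_1:\tau X_2]$ is regular at $(0,a)$, where its value is $b_a$. By \eqref{eq M} and continuity, there is a neighbourhood $\Omega$ of $P\cup\{o'\}$ with the following property. For $x\in\Omega$ and all sufficiently small $\tau$, uniformly in $x$, we have $g_\tau^{-1}(x)\notin Q$, and $\sigma_Q(g_\tau^{-1}(x))$ lies in a fixed bounded subset of $\A^2\setminus Q$.

Choose an open ball $B\subset\A^2$ centred at $o$ such that $B\cap P=\emptyset$ and $\sigma_P(B)\subseteq\Omega\setminus P$. For $\tau$ small enough, $(P,Q_\tau)$ is admissible and
$$
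Q_\tau\subset B,\qquad \Omega\cap Q_\tau=\emptyset,\qquad \sigma_{Q_\tau}(\Omega)\subseteq B\setminus Q_\tau.
$$
Since $P\subset\Omega$ and $Q_\tau\subset B$, the images considered in the statement alternate between $B\setminus Q_\tau$ and $\Omega\setminus P$. Neither set meets $P\cup Q_\tau$, so the pair $(P,Q_\tau)$ is as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop birational}}

Fix $(P,Q)$ as in Lemma \ref{lemma config} and $C$ as in Lemma \ref{lemma height}, and set $\Phi=\Phi_Q\circ\Phi_P$. Let $K'$ be a finite extension of $K$ over which $\Phi_P$, $\Phi_Q$ and all the points of $P\cup Q$ are defined.

Choose $\theta\in\bar K$ of degree at least $3$ over $K'$ and with $h(\theta)>C+\log2$. For instance, add an element of $K$ of large height to any element of degree at least $3$. We set
$$
\Lambda=\{X_0+\theta X_1+\theta^2X_2=0\}.
$$
This line has no $K'$-rational point. If $x\in\Lambda(\bar K)$, then $\theta$ is a root of the non-zero polynomial $X_0+X_1T+X_2T^2$. Cauchy's bound for the roots, applied at every place, gives $h(\theta)\le h(x)+\log2$. Hence
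\begin{equation}\label{eq line}
h(x)>C\qquad\text{for all }x\in\Lambda(\bar K).
\end{equation}

Write $P_n=P$ for $n$ even, $P_n=Q$ for $n$ odd, and $\sigma_n=\sigma_{P_n}$. Fix $x_0\in\Lambda(\bar K)$, and define $x_{n+1}=\sigma_n(x_n)$ as long as $x_n\notin P_n$. By (G2), the sequence can be run backwards:
\begin{equation}\label{eq reverse}
x_{n-1}=\sigma_{n-1}(x_n)\qquad\text{if }n\ge1\text{ and }x_n\notin P_{n-1}.
\end{equation}

\medskip
\noindent\emph{Step 1. The point $x_n$ is defined for all $n$, and lies in $P\cup Q$ for at most one $n$.}

There is nothing to prove if the sequence never meets $P\cup Q$. In that case we set $n_0=0$. Otherwise, let $n_0$ be the first index with $x_{n_0}\in P\cup Q$. We have $n_0\ge1$, since $x_0$ is not $K'$-rational. If $x_{n_0}\in P_{n_0}$, then \eqref{eq reverse} applies for $1\le n\le n_0$ and shows that $x_0$ is $K'$-rational, which is false. Thus $x_{n_0}\in P_{n_0-1}$. By Lemma \ref{lemma config}, the sequence continues indefinitely and never returns to $P\cup Q$.

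In both cases $x_n\notin P\cup Q$ for $n>n_0$. Lemma \ref{lemma height} and \eqref{eq reverse} give
\begin{equation}\label{eq convex}
h(x_{n+1})+h(x_{n-1})\ge3h(x_n)-C\qquad\text{for }n>n_0.
\end{equation}
By (G1), the vector $\Phi^n(x_0)$ is non-zero and represents $x_{2n}$.

\medskip
\noindent\emph{Step 2. The sequence $h(x_n)$ tends to infinity and is eventually non-decreasing.}

Suppose that $x_m=x_n$ with $n_0\le m<n$ and $n-m$ even. By \eqref{eq reverse} we get $x_{n_0}=x_{n_0+n-m}$. If $x_{n_0}\in P\cup Q$, this contradicts Step 1. Otherwise $n_0=0$ and the whole sequence is periodic. Applying \eqref{eq convex} at an index where the height is maximal, we see that this maximum is at most $C$. This contradicts \eqref{eq line}.

Hence each point occurs at most twice among the $x_n$ with $n\ge n_0$. All these points are defined over $K'(x_0)$, so $h(x_n)\to\infty$ by Northcott's theorem. In particular, there is $n>n_0$ with $h(x_n)\ge\max\{h(x_{n-1}),C\}$. By \eqref{eq convex} we then have $h(x_{n+1})\ge h(x_n)$, and we conclude by induction.

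\medskip
\noindent\emph{Step 3. A curve over $\bar K$ contains $x_{n}$ for only finitely many even $n$.}

Suppose that an irreducible curve contains $x_n$ for all $n$ in an infinite set $I$ of even integers. Let $\varphi_0:Y\to\PP^2$ be its normalization, and choose $y_n\in Y(\bar K)$ above $x_n$ for $n\in I$.

We construct non-constant morphisms $\varphi_j:Y\to\PP^2$, for $j\ge0$, such that
$$
\varphi_j(y_n)=x_{n-j}\qquad\text{for almost all }n\in I.
$$
Given $\varphi_j$, the rational map $\sigma_{j+1}\circ\varphi_j$ extends to a morphism $\varphi_{j+1}$. Since $\sigma_{j+1}=\sigma_{n-j-1}$ for $n$ even, \eqref{eq reverse} gives $\varphi_{j+1}(y_n)=x_{n-j-1}$ for almost all $n\in I$. By Step 2, the morphism $\varphi_{j+1}$ is not constant.

Let $\delta_j\ge1$ be the degree of $\varphi_j^*\mathcal O(1)$. For fixed $j$, the ratio $h(x_{n-j})/h(x_n)$ tends to $\delta_j/\delta_0$ as $n\to\infty$ in $I$. Step 2 and \eqref{eq convex} therefore yield
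$$
\delta_{j}\le\delta_{j-1}\qquad\text{and}\qquad\delta_{j-1}+\delta_{j+1}\ge3\delta_j\qquad\text{for all }j\ge1.
$$
By the first inequality, the positive integers $\delta_j$ are eventually constant. This contradicts the second.

\medskip
\noindent\emph{Step 4. Passage from $\bar K$ to $\tk$.}

By Step 1, the components of $\Phi^n$ have no common zero on $\Lambda(\bar K)$, and hence none on $\Lambda(\tk)$. Suppose that $B(\Phi^n(c))=0$ for infinitely many $n$, where $c\in\Lambda(\tk)$ and $B$ is a non-zero form over $\tk$. Scale so that one coordinate of $c$ and one coefficient of $B$ equal $1$.

The coordinates of $c$ and the coefficients of $B$ generate a $\bar K$-algebra of finite type. By the Nullstellensatz, it admits a $\bar K$-homomorphism to $\bar K$. We obtain a point of $\Lambda(\bar K)$ and a non-zero form over $\bar K$ satisfying the same infinite set of equations. This contradicts Step 3.
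\qed

\section{Proof of Theorem \ref{THM LINE}}\label{section thm a}

\subsection{The case of the plane}

Take $\Phi$ and $\Lambda$ as in Proposition \ref{prop birational}. The triples of forms of degree $64$ over $k^\circ$ that reduce to $\Phi$ form an open polydisk in the space of coefficients, which is Zariski dense. Thus one of them, say $F$, has non-zero resultant. It defines an endomorphism $f$ of $\PP^{2,\an}$ of degree $64$.

Set $U=\tube{\Lambda}$. For every $x\in U$, the Zariski closure of $\red(x)$ contains a closed point of $\Lambda$. By Lemma \ref{lemma generic}, the iterates $f^n$ converge pointwise on $U$ to the constant map $\zeta$, and $G=\log\|\cdot\|$ on $\rho^{-1}(U)$. This proves i). Since $U$ is open, it follows that $U\subseteq\Fn(f)$.

Choose vectors $v,v'$ with coordinates in $k^\circ$ whose reductions represent two distinct points of $\Lambda$. The line that they span is contained in $U$. For $w\in\A^{1,\an}$ we have
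$$
G(v+wv')=\log\|v+wv'\|=\log\max\{1,|w|\}.
$$
By Lemma \ref{lemma logplus}, the point of this line with parameter $w=\eta_{0,1}$ is not in $\Fh(f)$. This proves ii).

\subsection{Higher dimensions}

For $N\ge3$, write $X=(X',X'')$ with $X'=(X_0,X_1,X_2)$. Let $\hat f$ be the endomorphism of $\PP^{N,\an}$ with lift
$$
\hat F(X)=\bigl(F(X'),X_3^{64},\dots,X_N^{64}\bigr).
$$
View $\Lambda$ as a line in the plane $\{X''=0\}$, and let $U$ be its tube in $\PP^{N,\an}$. A point $x\in U$ has coordinates with $\|X'\|=1>\|X''\|$, and $X'$ defines a point $x'$ of the tube of $\Lambda$ in $\PP^{2,\an}$. Therefore $\|\hat F^n(X)\|=1$ for all $n$, and the Green function of $\hat f$ equals $\log\|\cdot\|$ above $U$.

Let $A$ be a primitive form and set $A'=A(X',0)$. Then
$$
\bigl|\alpha_A(\hat f^n(x))-\alpha_{A'}(f^n(x'))\bigr|\le\|X''\|^{64^n}.
$$
Hence $\hat f^n(x)$ converges to the Gauss point of the plane $\{X''=0\}$, which proves i). The line in $U$ and assertion ii) are obtained exactly as before.
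\qed

\section{Iterates near an indifferent fixed point}\label{section local}

In this section $\tk$ has characteristic zero. We prove the local result on which Theorem \ref{THM GENERIC} depends.

\begin{prop}\label{prop local}
Let $\varphi:\D^N\to\D^N$ be given by power series with coefficients in $k^\circ$, with $\varphi(0)=0$. Assume that the eigenvalues of the reduction of $D\varphi(0)$ are non-zero and generate a torsion-free subgroup of $\tk^\times$. Then, for every $a\in k^\circ[z_1,\dots,z_N]$, the function
$$
s(x)=\sup_{n\ge0}|a(\varphi^n(x))|
$$
is continuous on $\D^N$. Moreover, for each $x\in\D^N$ we have $|a(\varphi^n(x))|=s(x)$ for almost all $n$.
\end{prop}

We begin with the corresponding statement for linear recurrences.

\begin{lemma}\label{lemma sml}
Let $\chi\in k^\circ[T]$ be monic of degree $D$, and assume that the roots of $\tilde\chi$ lie in a torsion-free subgroup of $\tk^\times$. Let $(u_n)_{n\ge0}$ be a sequence in a valued extension of $k$ that satisfies the linear recurrence with characteristic polynomial $\chi$. Then
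$$
|u_n|\le\max_{0\le j<D}|u_j|
$$
for all $n$, with equality for almost all $n$.
\end{lemma}

\begin{proof}
The inequality follows by induction. If the sequence is not zero, we divide it by one of its terms so that the maximum equals $1$. The reduced sequence is then non-zero and has the form $\tilde u_n=\sum_i p_i(n)\gamma_i^n$, where the $p_i$ are polynomials and the $\gamma_i$ are the distinct roots of $\tilde\chi$.

The Skolem--Mahler--Lech theorem \cite{Lech} states that, in characteristic zero, a linear recurrence sequence with infinitely many zeros vanishes on an infinite arithmetic progression. Let $q$ be the difference of such a progression. The elements $\gamma_i^q$ are distinct by hypothesis, so all the $p_i$ vanish, which is absurd. Thus $\tilde u_n\neq0$ for almost all $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop local}]
Fix an integer $M\ge1$. Composition with $\varphi$ is an endomorphism of the free $k^\circ$-module $k^\circ[[z]]/(z_1,\dots,z_N)^M$. Let $\chi$ be its characteristic polynomial, and let $D_M=\deg\chi$. The roots of $\tilde\chi$ are monomials in the eigenvalues of the reduction of $D\varphi(0)$, so Lemma \ref{lemma sml} applies to $\chi$.

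Let $x\in\D^N$ and set $r(x)=\max_i|z_i(x)|<1$. Let $u_n\in\HH(x)$ be the value at $x$ of the part of degree less than $M$ of the series $a\circ\varphi^n$. By the Cayley--Hamilton theorem, $(u_n)$ satisfies the recurrence with characteristic polynomial $\chi$. Moreover,
$$
|(a\circ\varphi^n)(x)-u_n|\le r(x)^M .
$$
Thus $|a(\varphi^n(x))|=|u_n|$ as soon as one of these two numbers exceeds $r(x)^M$.

If $s(x)>r(x)^M$, we deduce from Lemma \ref{lemma sml} that $|a(\varphi^n(x))|=s(x)$ for some $n<D_M$, and also for almost all $n$. Taking $M$ large gives the second assertion when $s(x)>0$, and it is trivial when $s(x)=0$. We also obtain, for all $x$ and $M$,
$$
0\le s(x)-\max_{0\le n<D_M}|a(\varphi^n(x))|\le r(x)^M.
$$
Hence $s$ is a locally uniform limit of continuous functions.
\end{proof}

\section{Proof of Theorem \ref{THM GENERIC}}\label{section thm b}

Good reduction means that $f$ has a lift $F$ over $k^\circ$ such that $\tilde F$ defines an endomorphism $\tilde f$ of $\PP^N_{\tk}$. Then $\|F(X)\|=\|X\|^d$, so that $G=\log\|\cdot\|$. Moreover $\red\circ f=\tilde f\circ\red$ and $f(\zeta)=\zeta$.

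\subsection{Generic endomorphisms}

We use the following results of Fakhruddin \cite[Theorems 1.1 and 1.3, and \S3]{Fak}.

\begin{theorem}\label{thm fak}
Let $\tilde f$ be a generic endomorphism of $\PP^N$ of degree at least $2$, over an algebraically closed field of characteristic zero.
\begin{enumerate}
\item Every infinite subset of the orbit of a closed point is Zariski dense.
\item Every infinite set of preperiodic closed points is Zariski dense.
\item No preperiodic point lies in the ramification locus of $\tilde f$.
\end{enumerate}
\end{theorem}

By i), every closed point that is not preperiodic has a generic orbit.

We also note that $1$ is never an eigenvalue of $D\tilde f^m$ at a fixed point of $\tilde f^m$. Indeed, for given $m$, the endomorphisms having such a fixed point form a Zariski closed subset of the parameter space, defined over $\Q$. This subset does not contain the power map $[X_0^d:\dots:X_N^d]$, for which all these eigenvalues are $0$ or $d^m$. By Hensel's lemma, every fixed point of $\tilde f^m$ thus lifts to a fixed point of $f^m$ in $\PP^N(k)$.

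\subsection{Normality away from the Gauss point}

Every point other than $\zeta$ lies in the tube of a hypersurface $Z\subset\PP^N_{\tk}$. It is therefore enough to prove that $\tube{Z}\subseteq\Fn(f)$.

By Theorem \ref{thm fak} ii), the set $\Sigma$ of preperiodic closed points of $Z$ is finite. Choose $m\ge1$ such that $\tilde f^m(c)$ is fixed by $\tilde f^m$ for each $c\in\Sigma$. The eigenvalues of $D\tilde f^m$ at these fixed points are non-zero by Theorem \ref{thm fak} iii). After replacing $m$ by a multiple, we may assume that they generate a torsion-free group.

Set $g=f^m$. For a primitive form $A$, consider the function
$$
\beta_A(x)=\sup_{n\ge1}\alpha_A(g^n(x)).
$$
It is lower semicontinuous and bounded by $1$. We claim that, at every $x\in\tube{Z}$, the function $\beta_A$ is continuous and $\alpha_A(g^n(x))\to\beta_A(x)$.

Suppose first that $\red(x)\notin\Sigma$. The Zariski closure of $\red(x)$ then contains a closed point of $Z\setminus\Sigma$, and this point has a generic orbit. By Lemma \ref{lemma generic}, we have $\alpha_A(g^n(x))=1=\beta_A(x)$ for almost all $n$. A lower semicontinuous function is continuous at any point where it attains its maximum, so the claim holds at $x$.

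Suppose next that $c=\red(x)\in\Sigma$. The map $g$ sends the open set $\tube{c}$ into the tube of the fixed point $\tilde g(c)$. After a change of coordinates in $\mathrm{GL}_{N+1}(k^\circ)$, a fixed point of $g$ in the latter tube is $[1:0:\dots:0]$. In the coordinates $z_i=X_i/X_0$, this tube is $\D^N$. The map $g$ is given on it by quotients of polynomials over $k^\circ$ whose denominator has a unit as constant term. It therefore satisfies the hypotheses of Proposition \ref{prop local}. On $\D^N$ we have $\alpha_A=|a|$ with $a=A(1,z)$, and so $\beta_A=s\circ g$ on $\tube{c}$. The claim follows from that proposition.

\smallskip

By the claim, $g^n$ converges pointwise on $\tube{Z}$ to a map $g_\infty$ such that $\alpha_A\circ g_\infty=\beta_A$ for all primitive $A$. In particular, $g_\infty$ is continuous. Any sequence of iterates of $f$ has a subsequence that is either constant or of the form $f^r\circ g^{n_j}$, with $r$ fixed and $n_j\to\infty$. In the second case it converges on $\tube{Z}$ to $f^r\circ g_\infty$. Hence $\tube{Z}\subseteq\Fn(f)$.

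\subsection{Failure of normality at the Gauss point}

Let $y\in\PP^N(k)$ be a fixed point of $f$. By Theorem \ref{thm fak} iii), the map $\tilde f^n$ is \'etale at each point of $\tilde f^{-n}(\tilde y)$. This set thus has $d^{Nn}$ elements, and by Hensel's lemma each of them lifts to a point of $f^{-n}(y)$. The union of these sets is Zariski dense by Theorem \ref{thm fak} ii).

It follows that every neighbourhood of $\zeta$ contains a point that is eventually mapped to $y$. A continuous limit near $\zeta$ of a subsequence of $(f^n)$ would then send $\zeta$ to $y$. Since $f(\zeta)=\zeta$, there is no such limit, and $\zeta\notin\Fn(f)$.

\subsection{The harmonic Fatou set}

If $\red(x)$ is a closed point, then $G=\log|X_i|$ above its tube for a suitable index $i$, and so $x\in\Fh(f)$.

Otherwise, the Zariski closure of $\red(x)$ contains two distinct closed points. After a change of coordinates in $\mathrm{GL}_{N+1}(k^\circ)$, they are the reductions of $e_0=[1:0:\dots:0]$ and $e_1=[0:1:0:\dots:0]$. Let $f_0=[X_0^d:\dots:X_N^d]$. Under $f_0$, the orbit of every point of $\tube{\tilde e_i}$ converges to $e_i$. By Lemma \ref{lemma closure}, every neighbourhood of $x$ meets both tubes. No limit of a subsequence of $(f_0^n)$ can be continuous at $x$, and hence $x\notin\Fn(f_0)$.

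By \eqref{eq inclusion}, we get $x\notin\Fh(f_0)$. The maps $f$ and $f_0$ have the same Green function, so $x\notin\Fh(f)$.
\qed

\section{Proof of Theorem \ref{THM POSITIVE}}\label{section thm c}

\subsection{Orbits that do not approach an invariant hypersurface}

Let $H=\{A=0\}$ be an invariant hypersurface, where $A$ has degree $e$. Let $x\in\Fn(f)$, and suppose that the sequence $f^n(x)$ has a cluster point outside $H$. We must show that $x\in\Fh(f)$.

There are $\epsilon>0$ and an increasing sequence $(n_j)$ with $\alpha_A(f^{n_j}(x))\ge\epsilon$. After an extraction, $f^{n_j}$ converges pointwise near $x$ to a continuous map $g$, and $\alpha_A(g(x))\ge\epsilon$. Choose an affinoid neighbourhood $W$ of $x$ on which $g$ is defined and $\alpha_A\circ g>0$.

If $f^n(y)\in H$ for some $y\in W$ and some $n$, then $g(y)\in H$ by invariance, which is excluded. Hence $h_j=A\circ F^{n_j}$ is invertible on $\rho^{-1}(W)$. Set
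$$
u_j=\frac{\log|h_j|}{e\,d^{n_j}}
=\frac{\log\|F^{n_j}\|}{d^{n_j}}+\frac{\log(\alpha_A\circ f^{n_j}\circ\rho)}{e\,d^{n_j}}.
$$
At each point of $\rho^{-1}(W)$, the numerator of the last term has a finite limit. Thus $u_j\to G$ pointwise on $\rho^{-1}(W)$.

For $i<j$, the quotient $h_j/h_i^{d^{n_j-n_i}}$ is homogeneous of degree zero. It defines an invertible analytic function $h_{ij}$ on $W$, and
$$
u_j-u_i=\frac{\log|h_{ij}|}{e\,d^{n_j}}\circ\rho.
$$
The Shilov boundary $\Gamma$ of $W$ is a finite set on which the absolute value of every analytic function attains its maximum \cite[\S2.4]{Berk}. Applying this to $h_{ij}$ and to $h_{ij}^{-1}$, we see that the supremum of $|u_j-u_i|$, viewed as a function on $W$, is attained on $\Gamma$. Pointwise convergence above the finite set $\Gamma$ then shows that $(u_j)$ is uniformly Cauchy.

Therefore $u_j\to G$ uniformly on $\rho^{-1}(W)$, and $x\in\Fh(f)$. This proves the first assertion. The second follows from it and from \eqref{eq inclusion}, since every orbit has a cluster point by compactness.
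\qed

\subsection{Examples}

\begin{cor}
The equality $\Fn(f)=\Fh(f)$ holds in each of the following cases:
\begin{enumerate}
\item The map $f$ extends $(z_1,\dots,z_N)\mapsto(p_1(z_1),\dots,p_N(z_N))$, where the $p_i$ are polynomials of the same degree $d\ge2$.
\item The map $f$ is induced on $\PP^N=\mathrm{Sym}^N\PP^1$ by a rational function of degree at least $2$.
\end{enumerate}
\end{cor}

\begin{proof}
In case i), pick a fixed point $a_i\in k$ of each $p_i$. The hyperplanes $X_0=0$ and $X_i=a_iX_0$ are invariant and have no common point.

In case ii), the rational function has infinitely many periodic points \cite[Theorem 5.1]{FakSelf}, so we may pick $N+1$ distinct cycles. The effective divisors of degree $N$ that meet a given cycle form an invariant hypersurface. No divisor of degree $N$ meets $N+1$ disjoint sets. In both cases Theorem \ref{THM POSITIVE} applies.
\end{proof}

\begin{thebibliography}{FvdP04}

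\bibitem[Ber90]{Berk}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[CL11]{CL}
A.~Chambert-Loir, \emph{Heights and measures on analytic spaces. A survey of recent results, and some remarks}, in: Motivic integration and its interactions with model theory and non-Archimedean geometry, Vol.~II, London Math. Soc. Lecture Note Ser. 384, Cambridge Univ. Press, 2011. arXiv:1001.2517.

\bibitem[Dem80]{Demazure}
M.~Demazure, \emph{Surfaces de Del Pezzo II--V}, in: S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.

\bibitem[DS10]{DS}
T.-C. Dinh and N.~Sibony, \emph{Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings}, in: Holomorphic dynamical systems, Lecture Notes in Math. 1998, Springer, 2010. arXiv:0810.0811.

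\bibitem[Fak03]{FakSelf}
N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. 18 (2003), 109--122.

\bibitem[Fak14]{Fak}
N.~Fakhruddin, \emph{The algebraic dynamics of generic endomorphisms of $\PP^n$}, Algebra Number Theory 8 (2014), 587--608. arXiv:1211.7198.

\bibitem[FKT12]{FKT}
C.~Favre, J.~Kiwi and E.~Trucco, \emph{A non-archimedean Montel's theorem}, Compos. Math. 148 (2012), 966--990. arXiv:1105.0746.

\bibitem[FS95]{FS}
J.~E. Forn\ae ss and N.~Sibony, \emph{Complex dynamics in higher dimension II}, in: Modern methods in complex analysis, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995, 135--182.

\bibitem[FvdP04]{FvdP}
J.~Fresnel and M.~van der Put, \emph{Rigid analytic geometry and its applications}, Progr. Math. 218, Birkh\"auser, 2004.

\bibitem[HP94]{HP}
J.~H. Hubbard and P.~Papadopol, \emph{Superattractive fixed points in $\C^n$}, Indiana Univ. Math. J. 43 (1994), 321--365.

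\bibitem[KS09]{KS}
S.~Kawaguchi and J.~H. Silverman, \emph{Nonarchimedean Green functions and dynamics on projective space}, Math. Z. 262 (2009), 173--197. arXiv:0706.2169.

\bibitem[Lan83]{Lang}
S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Lec53]{Lech}
C.~Lech, \emph{A note on recurring series}, Ark. Mat. 2 (1953), 417--421.

\bibitem[Rob56]{Robinson}
A.~Robinson, \emph{Complete theories}, North-Holland, 1956.

\bibitem[RV21]{RV}
R.~Rodr\'iguez V\'azquez, \emph{Non-Archimedean normal families}, Ann. Inst. Fourier (Grenoble) 71 (2021). arXiv:1607.05976.

\bibitem[Sib99]{Sibony}
N.~Sibony, \emph{Dynamique des applications rationnelles de $\PP^k$}, in: Dynamique et g\'eom\'etrie complexes, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[Sil91]{SilK3}
J.~H. Silverman, \emph{Rational points on K3 surfaces: a new canonical height}, Invent. Math. 105 (1991), 347--373.

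\bibitem[Sil94]{SilHenon}
J.~H. Silverman, \emph{Geometric and arithmetic properties of the H\'enon map}, Math. Z. 215 (1994), 237--250.

\bibitem[Ued94]{Ueda}
T.~Ueda, \emph{Fatou sets in complex dynamics on projective spaces}, J. Math. Soc. Japan 46 (1994), 545--555.

\bibitem[Xie14]{Xie}
J.~Xie, \emph{Dynamical Mordell--Lang conjecture for birational polynomial morphisms on $\A^2$}, Math. Ann. 360 (2014), 457--480.

\end{thebibliography}

\end{document}
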